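# Linear stability in Serrin's problem for the p-Laplacian, without convexity and for any nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u>0$ solve $-\Delta_pu=f(u)$ in $\Omega$ with $u=0$ on $\partial\Omega$. Zhang and Zou bounded the asymmetry of $\Omega$ by a power, at most $1/4$, of the $L^\infty$ deviation of $|\nabla u|$ from a constant on $\partial\Omega$. They assumed that $f\ge0$ and that $\Omega$ and the nearby superlevel sets of $u$ are convex. We prove the estimate with the optimal power $1$, with the $L^1$ deviation, without convexity, and for every bounded Borel function $f$. We also obtain linear stability in the Hausdorff distance, and we show that, when small, the $L^2$ deviation is comparable to the $H^1$ distance of $\partial\Omega$ from a sphere. The results hold for general isotropic quasilinear operators.

## 1. Introduction

Let $N\ge2$ and $S=\mathbb S^{N-1}$. Let $g\in C([0,\infty))\cap C^1((0,\infty))$ satisfy $g(0)=0$ and $g'>0$ on $(0,\infty)$. Put $A(\xi)=g(|\xi|)\xi/|\xi|$ and $A(0)=0$. We study

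$$-\operatorname{div}A(\nabla u)=f(u),\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{1.1}$$

The $p$-Laplacian is the case $g(t)=t^{p-1}$, $1<p<\infty$.

If $|\nabla u|$ is a positive constant on $\partial\Omega$, then $\Omega$ is a ball. This is due to Serrin [Se] and Weinberger [W] in the classical case. Degenerate operators are treated in [GL, BH, B3, CWZ], under various assumptions on $f$ and $g$. The stability problem asks how close $\Omega$ is to a ball in terms of

$$\delta_q=\inf_{c\in\mathbb R}\big\||\nabla u|-c\big\|_{L^q(\partial\Omega)},\qquad 1\le q\le\infty .$$

Let $x_\Omega$ be the barycenter of $\Omega$. Let $B_\Omega$ be the ball with center $x_\Omega$ and volume $|\Omega|$, and let $R_\Omega$ be its radius. Put

$$r_i=\operatorname{dist}(x_\Omega,\mathbb R^N\setminus\Omega),\qquad r_e=\max_{x\in\partial\Omega}|x-x_\Omega| .$$

### Previous results

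The papers below use various choices of the center and of the constant $c$.

* **The $p$-Laplacian with general $f$.** Zhang and Zou [ZZ, Theorem 1.1] prove $|\Omega\triangle B|\le C\delta_\infty^{\alpha/(2\alpha+2)}$ for some ball $B$. They assume that $f\ge0$ is continuous, that $\partial\Omega$ is $C^1$, that $\nabla u\in C^{0,\alpha}(\overline\Omega)$, and that $\{u>s\}$ is convex for $0\le s\le s_*$.
* **Constant $f$, nonlinear operators.** The preprint [An] treats anisotropic $p$-Laplacians. It bounds an $L^2$ distance from the optimal shape by the $L^2$ deviation, at a log-Lipschitz rate. I could consult only part of that preprint, so I compare rates and norms with it, but not boundary regularity assumptions.
* **The Laplacian with Lipschitz $f$.** Aftalion, Busca and Reichel [ABR] bound $r_e-r_i$ logarithmically by the $C^1$ deviation. For a class of domains containing the smooth convex ones, Ciraolo, Magnanini and Vespri [CMV] obtain a Hölder rate in terms of the Lipschitz seminorm of $|\nabla u|$.
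* **The Laplacian with constant $f$.** After the Hölder estimates of [BNST], Feldman [F] proved $|\Omega\triangle B|\le C\delta_2$; see also [PPR]. Magnanini and Poggesi [MP1, MP2] proved $r_e-r_i\le C\delta_2^{\tau_N}$, with $\tau_2=1$ and $\tau_N<1$ for $N\ge3$. In [MP1] the exponent is halved when $\delta_1$ is used. Gilsbach and Onodera [GO] proved a linear estimate near the ball, with $C^{2,\alpha}$ norms on both sides.

### New results

Fix $d,\kappa>0$ and a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$. We call $N,g,d,\kappa,\omega$ *the data*. A triple $(\Omega,u,f)$ is *admissible* if:

* **(H1)** $\Omega$ is a connected open set of class $C^1$, and $\operatorname{diam}\Omega\le d$.
* **(H2)** $f:[0,\infty)\to\mathbb R$ is a locally bounded Borel function, and $u\in C^1(\overline\Omega)$ is a weak solution of (1.1).
* **(H3)** $|\nabla u(x)-\nabla u(y)|\le\omega(|x-y|)$ on $\overline\Omega$, and $|\nabla u|\ge\kappa$ on $\partial\Omega$.

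**Theorem 1.1.** *Every admissible triple satisfies*

$$|\Omega\triangle B_\Omega|\le C\,\delta_1, \tag{1.2}$$

$$\big\||x-x_\Omega|-R_\Omega\big\|_{L^q(\partial\Omega)}\le C\,\delta_q\qquad(1\le q\le\infty), \tag{1.3}$$

$$r_e-r_i\le C\,\delta_q\qquad(N-1<q\le\infty). \tag{1.4}$$

*The constants depend only on the data and on $q$. In particular, they do not depend on $f$.*

**Theorem 1.2.** *Let $1<q<\infty$ and $r=Nq/(N-1)$. There are $\delta_*,C>0$, depending only on the data and $q$, with the following property. If $(\Omega,u,f)$ is admissible and $\delta_1\le\delta_*$, then*

$$\Omega=\{x_\Omega+t\theta:\ \theta\in S,\ 0\le t<R_\Omega+\varphi(\theta)\}$$

*for some $\varphi\in C^1(S)$, and*

$$\|\varphi\|_{L^1(S)}\le C\delta_1,\qquad \|\varphi\|_{W^{1-1/r,r}(S)}\le C\delta_q . \tag{1.5}$$

*Suppose also that $g\in C^2((0,\infty))$ and $|f(u)|\le K$. Then, with $\delta_*$ and $C$ depending also on $K$,*

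$$C^{-1}\delta_2\le\|\varphi\|_{H^1(S)}\le C\delta_2 . \tag{1.6}$$

For the $p$-Laplacian on a $C^{1,\alpha}$ domain, no regularity of $u$ has to be assumed.

**Corollary 1.3.** *Let $\Omega$ be a bounded $C^{1,\alpha}$ domain, and let $\mathbf c>0$. Let $u\in W^{1,p}_0(\Omega)$ be a positive solution of $-\Delta_pu=f(u)$, where $f$ is Borel and $|f|\le K$. Then (1.2)–(1.4) hold with $\||\nabla u|-\mathbf c\|_{L^q(\partial\Omega)}$ in place of $\delta_q$. The constants depend only on $N,p,q,\alpha,\mathbf c,K$, the diameter of $\Omega$ and its $C^{1,\alpha}$ character.*

The hypotheses of [ZZ, Theorem 1.1] imply (H1)–(H3) with $\omega(t)=Lt^\alpha$ and $\kappa=3\mathbf c/4$; positivity of $u$ follows from the strong maximum principle. Theorem 1.1 therefore strengthens that theorem in four ways.

1. The exponent $\alpha/(2\alpha+2)\le1/4$ becomes $1$. This is optimal for every $p$ and $N$ (Section 7).
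2. All convexity assumptions are removed, as are the sign and continuity of $f$. Any modulus of continuity of $\nabla u$ is allowed.
3. The $L^1$ deviation suffices to control the asymmetry.
4. The $L^\infty$ deviation controls the Hausdorff distance linearly.

For isotropic operators, (1.3) and (1.6) give a Lipschitz rate in $L^2$, where [An] has a log-Lipschitz rate. To my knowledge, (1.2), and (1.4) for $N\ge3$, are new even for $-\Delta u=1$. Our constants come from compactness and are not explicit, and we do not treat anisotropic operators.

### Method

We use Brock's continuous Steiner symmetrization [B1, B2]. It was applied to overdetermined problems in [BH, B3, CWZ], and the idea of bounding its energy loss by the boundary deviation is from [ZZ]. Here we localize the energy loss and obtain an inequality for the chords of the superlevel sets, valid without convexity (Section 2).

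The chord inequality first shows that the level sets near $\partial\Omega$ are $C^1$-close to concentric spheres (Section 3). In this boundary layer we take $u$ as an independent variable, as in the partial hodograph transform [KN]. Then $f$ cancels when a solution is compared with its rotations (Section 4).

The resulting linear problem has no boundary condition at the inner edge of the layer. A second use of the chord inequality replaces that condition (Section 5). In this way we never linearize at a critical point of $u$, and we never differentiate $f$.

## 2. The chord inequality

Put

$$G(t)=\int_0^tg,\qquad \mathcal G(\xi)=G(|\xi|),\qquad h(t)=tg(t)-G(t).$$

Then $h'(t)=tg'(t)>0$ for $t>0$. The function $\mathcal G$ is $C^1$ and strictly convex, and $\nabla\mathcal G=A$. Away from the origin it is $C^2$ with positive definite Hessian. Hence

$$\mathcal B(\xi,\eta)=\mathcal G(\xi)-\mathcal G(\eta)-A(\eta)\cdot(\xi-\eta)$$

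is continuous and positive for $\xi\ne\eta$. Moreover $\mathcal B(\xi,\eta)\ge c|\xi-\eta|^2$ when $\xi,\eta$ lie in a compact subset of $\mathbb R^N\setminus\{0\}$.

An admissible $u$ has an interior critical point, so $|\nabla u|\le M:=\omega(d)$. We extend $u$ by zero to an $M$-Lipschitz function on $\mathbb R^N$.

For $e\in S$ let $\sigma_e\xi=\xi-2(\xi\cdot e)e$. Suppose $u(x)>0$ and $\partial_eu(x)\neq0$. Move from $x$ along $x+\mathbb Re$ in the direction in which $u$ increases, and let $x^e$ be the first point where $u$ returns to the value $u(x)$. We call $[x,x^e]$ a *chord*, and we set

$$m_e(x)=\tfrac12(x+x^e)\cdot e,\qquad \mathcal B_e(x)=\mathcal B\big(\nabla u(x),\sigma_e\nabla u(x^e)\big).$$

Where $\partial_eu=0$ we set $m_e=\mathcal B_e=0$. The length of a chord is lower semicontinuous in $(x,e)$, so these functions are Borel.

**Proposition 2.1.** *Let $(\Omega,u,f)$ be admissible and $e\in S$. For every locally bounded Borel function $\psi$ on $[0,\infty)$,*

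$$\int_\Omega\psi(u)\,m_e\,\partial_eu\,dx=0. \tag{2.1}$$

*For every nonnegative $\chi\in C^1([0,\infty))$ that vanishes near $0$,*

$$\frac12\int_\Omega\chi(u)\,\mathcal B_e\,dx\le\int_\Omega\chi'(u)\,h(|\nabla u|)\,m_e\,\partial_eu\,dx. \tag{2.2}$$

Write $x=(x',y)\in\mathbb R^{N-1}\times\mathbb R$. We use the following facts about continuous Steiner symmetrization [B1, B2]; they are collected in [CWZ, §2.1].

* **(S1)** There are maps $E\mapsto E^t$, $t\ge0$, on bounded open subsets of $\mathbb R$ that preserve measure and inclusion. Suppose $E$ is a finite union of intervals with disjoint closures. Until two intervals meet, each keeps its length, and its midpoint $m$ moves to $\exp(-t)m$.
* **(S2)** Let $v\ge0$ be Lipschitz with compact support. Define $v^t$ by $\{v^t(x',\cdot)>s\}=\{v(x',\cdot)>s\}^t$ for $s>0$. Then $v^t$ is Lipschitz with no larger constant, and $\int\mathcal G(\nabla v^t)\le\int\mathcal G(\nabla v)$.

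*Proof of Proposition 2.1.* We may take $e=e_N$. Fix $L$ with $\overline\Omega\subset B_L(0)$.

**Step 1: regular sections.** Let $\mathcal R$ be the set of $(x',s)\in\mathbb R^{N-1}\times(0,\infty)$ such that $s$ is a regular value of $u(x',\cdot)$. It is open. By the one-dimensional Sard theorem, for every $x'$ it contains $(x',s)$ for a.e. $s>0$. Put $\Omega'=\{x\in\Omega:(x',u(x))\in\mathcal R\}$. The one-dimensional area formula gives $u_y=0$ a.e. in $\Omega\setminus\Omega'$.

Locally on $\mathcal R$, the section $\{u(x',\cdot)>s\}$ consists of a fixed finite number of intervals with disjoint closures. Their endpoints $y^\pm=m\pm\ell$ are $C^1$ functions of $(x',s)$. On each sheet $y=y^\pm(x',s)$ we have $dx=dx'\,ds/|u_y|$. At the two ends of an interval, $u$ and $m_e=m$ agree, while $u_y$ has opposite signs. This proves (2.1).

**Step 2: the derivative of $u^t$.** Locally on $\mathcal R$ and for small $t$, (S1) shows that the sheets of $u^t$ are

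$$y=\exp(-t)\,m(x',s)\pm\ell(x',s). \tag{2.3}$$

By the implicit function theorem, at every point of $\Omega'$,

$$\frac{u^t-u}{t}\to m_e\,u_y,\qquad\nabla u^t\to\nabla u\qquad(t\downarrow0). \tag{2.4}$$

At every point of $\mathbb R^N$ we also have

$$\min_{|y_1-y|\le Lt}u(x',y_1)\le u^t(x',y)\le\max_{|y_1-y|\le Lt}u(x',y_1).$$

For the lower bound, compare the section with $(y-Lt,y+Lt)$. For the upper bound, compare it with $(-L,L)\setminus[y-Lt,y+Lt]$. In both cases the intervals move by less than $Lt$.

It follows that $|u^t-u|\le MLt$, and that $(u^t-u)/t\to0$ wherever $u_y=0$. So the first limit in (2.4) holds boundedly and a.e. in $\Omega$.

**Step 3: a lower bound for the energy.** Let $I(t)=\int\chi(u^t)\mathcal G(\nabla u^t)\,dx$. Use the convexity of $\mathcal G$, and test (1.1) with $\chi(u)(u^t-u)$, which is Lipschitz and compactly supported in $\Omega$. For small $t$ this gives

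$$I(t)-I(0)\ge\int_\Omega\big(\chi(u^t)-\chi(u)\big)\mathcal G(\nabla u^t)+\int_\Omega\Big[f(u)\chi(u)-\chi'(u)g(|\nabla u|)|\nabla u|\Big](u^t-u).$$

Divide by $t$ and apply Step 2 and dominated convergence. The term containing $f$ tends to zero by (2.1). Thus

$$\liminf_{t\downarrow0}\frac{I(t)-I(0)}t\ge-\int_\Omega\chi'(u)h(|\nabla u|)\,m_e\,u_y\,dx. \tag{2.5}$$

**Step 4: localization of (S2).** Let $\mu_t$ be the image of the measure $\mathcal G(\nabla u^t)\,dx$ under $x\mapsto(x',u^t(x))$. We claim that $\mu_t\le\mu_0$.

Fix a cube $Q\subset\mathbb R^{N-1}$ and $0<a<b$, and put $v=\min\{(u-a)_+,b-a\}$. Let $\pi:\mathbb R^{N-1}\to Q$ be the folding map given by repeated reflection in the faces of $Q$. Let $Q_k$ be the cube concentric with $Q$ and $2k+1$ times as wide. Set

$$v_k(x',y)=\big(v(\pi x',y)-\operatorname{dist}(x',Q_k)\big)_+ .$$

Symmetrization acts line by line and level by level. Hence $v^t=\min\{(u^t-a)_+,b-a\}$, and $v_k^t$ is given by the displayed formula with $v^t$ in place of $v$. Applying (S2) to $v_k$ gives

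$$(2k+1)^{N-1}\mu_t\big(Q\times(a,b)\big)\le(2k+1)^{N-1}\mu_0\big(Q\times(a,b)\big)+O(k^{N-2}).$$

Letting $k\to\infty$ proves the claim on boxes. Faces of boxes are null for both measures. The claim therefore holds on open sets, and then on Borel sets.

**Step 5: an upper bound for the energy.** For $P=(P',-\tau_P)$ with $\tau_P>0$, define

$$\xi_P=(P',-1)/\tau_P,\qquad\Psi(P)=\tau_P\,\mathcal G(\xi_P).$$

Direct differentiation gives

$$\Psi(P)-\Psi(\tilde P)-\nabla\Psi(\tilde P)\cdot(P-\tilde P)=\tau_P\,\mathcal B(\xi_P,\xi_{\tilde P}). \tag{2.6}$$

Consider one interval of a section, with ends $x^\pm=(x',y^\pm)$. Put $P=D(\ell+m)$ and $\tilde P=D(\ell-m)$, where $D=(\nabla_{x'},\partial_s)$. Then

$$\xi_P=\nabla u(x^+),\quad \xi_{\tilde P}=\sigma_e\nabla u(x^-),\quad \tau_P=|u_y(x^+)|^{-1},\quad\tau_{\tilde P}=|u_y(x^-)|^{-1}.$$

By (2.3), this interval contributes

$$\Psi\big(D\ell+\exp(-t)Dm\big)+\Psi\big(D\ell-\exp(-t)Dm\big)$$

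to the density of $\mu_t$. By (2.6) and the reflection invariance of $\mathcal B$, the derivative of this expression at $t=0$ is

$$-\tfrac12\big(\nabla\Psi(P)-\nabla\Psi(\tilde P)\big)\cdot(P-\tilde P)=-\frac12\left[\frac{\mathcal B_e(x^+)}{|u_y(x^+)|}+\frac{\mathcal B_e(x^-)}{|u_y(x^-)|}\right].$$

For compact $\mathcal K\subset\mathcal R$, Step 4 gives $I(t)-I(0)\le\int_{\mathcal K}\chi(s)\,d(\mu_t-\mu_0)$. Therefore

$$\limsup_{t\downarrow0}\frac{I(t)-I(0)}t\le-\frac12\int_{\{x:\,(x',u(x))\in\mathcal K\}}\chi(u)\,\mathcal B_e\,dx .$$

Let $\mathcal K$ exhaust $\mathcal R$ and compare with (2.5). ∎

**Corollary 2.2.** *For all $e\in S$ we have $\int_\Omega\mathcal B_e\,dx\le C\delta_1$, where $C$ depends only on the data.*

*Proof.* Place the origin in $\Omega$, so that $|m_e|\le d$. The infimum defining $\delta_1$ is attained at some $c\in[\kappa,M]$. Take $\chi$ nondecreasing, zero near $0$, and equal to $1$ on $[\eta,\infty)$. By (2.1) and the coarea formula, the right side of (2.2) is at most

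$$d\int_0^\eta\chi'(s)\int_{\{u=s\}}\big|h(|\nabla u|)-h(c)\big|\,d\mathcal H^{N-1}\,ds .$$

Since $u>0$ in $\Omega$ and $\nabla u\ne0$ on $\partial\Omega$, the hypersurfaces $\{u=s\}$ converge in $C^1$ to $\partial\Omega$ as $s\downarrow0$. Let $\eta\downarrow0$, and use Fatou's lemma and the Lipschitz continuity of $h$ on $[\kappa,M]$. ∎

## 3. Compactness

Fix $\ell_0>0$ with $\omega(\ell_0)\le\kappa/2$, and put $s_0=\kappa\ell_0/4$.

**Proposition 3.1.** *Let $(\Omega_n,u_n,f_n)$ be admissible with the same data. Suppose that $x_{\Omega_n}=0$ and $\delta_1\to0$. Then, along a subsequence, there are $\rho_n\in C^1(S\times[0,s_0])$ such that for $0\le s\le s_0$*

$$\{u_n>s\}=\{t\theta:0\le t<\rho_n(\theta,s)\},\qquad \overline\Omega_n\cap\{u_n=s\}=\{\rho_n(\theta,s)\theta:\theta\in S\}.$$

*Moreover $\rho_n\to\rho_0$ in $C^1(S\times[0,s_0])$, where $\rho_0=\rho_0(s)$ satisfies $\rho_0>0$ and $\rho_0'<0$.*

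Steps 2 and 3 below reprove the part of Brock's description of locally symmetric functions [B2, Theorem 6.1] that we need.

*Proof.* By (H3) and Arzelà–Ascoli, a subsequence of $u_n$ converges to some $u$, uniformly on $\mathbb R^N$ and in $C^1_{\rm loc}(\{u>0\})$. The set $\{u>0\}$ is bounded, and $\nabla u$ is uniformly continuous on it. Chords of $u$ are defined as before.

**Step 1: a reflection law.** We claim that

$$\nabla u(x^e)=\sigma_e\nabla u(x)\qquad\text{whenever }u(x)>0\text{ and }\partial_eu(x)\ne0. \tag{3.1}$$

Fix $e$. Call such a point $x$ *transversal* if also $\partial_eu(x^e)\ne0$. The transversal points form an open set on which $x\mapsto x^e$ is continuous. At such a point, the chord of $u_n$ from $x$ converges to the chord of $u$. Corollary 2.2 and Fatou's lemma give (3.1) a.e. on this set, and hence everywhere on it.

For a general $x$, choose regular values $s_j\downarrow u(x)$ of $u$ restricted to $x+\mathbb Re$. Choose $x_j\to x$ on the chord with $u(x_j)=s_j$. These points are transversal. Since $u>u(x)$ on the open chord, $x_j^e\to x^e$. Passing to the limit proves (3.1).

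**Step 2: balls.** Let $u(x)=s>0$ and $\nabla u(x)\ne0$, and put $\nu=\nabla u(x)/|\nabla u(x)|$. On the hemisphere $\{e\cdot\nu>0\}$ write $x^e=x+\tau(e)e$. By (3.1) all these chords are transversal, so $\tau$ is $C^1$. Differentiate $u(x+\tau(e)e)=s$ in a direction $v\perp e$ and use (3.1). This gives

$$(\nu\cdot e)\,\partial_v\tau=\tau\,\nu\cdot v .$$

Hence $\tau(e)=2R\,\nu\cdot e$ for a constant $R>0$, and the open chords fill the ball $B=B_R(x+R\nu)$. Therefore $u>s$ in $B$, while $u=s$ and $|\nabla u|=|\nabla u(x)|$ on $\partial B$.

**Step 3: the balls are concentric.** Choose $y_n\in\partial\Omega_n$ with inner unit normal $\nu_n$. We may assume $y_n\to y$ and $\nu_n\to\nu$. By (H3), the function $t\mapsto u_n(y_n+t\nu_n)$ has derivative at least $\kappa/2$ for $0<t\le\ell_0$, as long as the point stays in $\Omega_n$. Since this function increases, the point cannot return to $\partial\Omega_n$.

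So $t\mapsto u(y+t\nu)$ starts at $0$ and has derivative at least $\kappa/2$ on $(0,\ell_0]$. For $0<s\le2s_0$ let $x(s)$ be the point of this segment where $u=s$. The function $\gamma_0(s)=|\nabla u(x(s))|\in[\kappa/2,M]$ extends continuously to $s=0$. Let $B(s)$ be the ball given by Step 2 at $x(s)$, with center $a(s)$ and radius $\rho_0(s)$.

Fix $s$ and let $s'$ be near $s$. By the implicit function theorem, the part of $\{u=s'\}$ near $\partial B(s)$ is a radial graph about $a(s)$. Its radius is

$$\rho_0(s)-\frac{s'-s}{\gamma_0(s)}+o(|s'-s|),$$

uniformly in the direction. This graph and $\partial B(s')$ both contain $x(s')$. Both are connected, and both are open and closed in $\{u=s'\}$, since $\nabla u\ne0$ on them. So they coincide.

The oscillation of the radius of the graph therefore equals $2|a(s')-a(s)|$. It follows that $a'=0$ and $\rho_0'=-1/\gamma_0$. Thus $a$ is constant and $\rho_0\in C^1([0,2s_0])$.

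Put $R_0=\rho_0(0)$ and $R_1=\rho_0(2s_0)$. Let $U$ be the inverse of $\rho_0$, extended affinely as a $C^1$ function beyond $R_0$. Then $u(x)=U(|x-a|)$ for $R_1\le|x-a|\le R_0$, and $u>2s_0$ in $B_{R_1}(a)$.

**Step 4: convergence up to the boundary.** Use polar coordinates about $a$. Let $\eta>0$ be small, with $\omega(9M\eta/\kappa)\le\kappa/8$. For large $n$ we have $\overline B_{R_0-\eta}(a)\subset\Omega_n$. On the boundary of this ball, $u_n\le2M\eta$ and $\partial_ru_n\le-3\kappa/8$.

Follow a ray outward from this sphere. By (H3), $\partial_ru_n\le-\kappa/4$ as long as the ray stays in $\overline\Omega_n$ and has length at most $9M\eta/\kappa$. So the ray meets $\partial\Omega_n$ within distance $8M\eta/\kappa$, and it does so transversally. The first hitting radius is therefore a $C^1$ function of the direction. The star-shaped set that it bounds is open and closed in $\Omega_n$. Since $\Omega_n$ is connected, this set equals $\Omega_n$.

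As $\eta$ is arbitrary, the hitting radii converge uniformly to $R_0$. Hence $x_{\Omega_n}\to a$, so $a=0$. Using (H3) in the thin outer layer, we also get

$$\sup_{\overline\Omega_n\setminus B_{R_1}}\Big(\big|u_n-U(|x|)\big|+\Big|\nabla u_n-U'(|x|)\frac{x}{|x|}\Big|\Big)\to0 .$$

Finally, $u_n>s_0$ on $\overline B_{R_1}$ for large $n$. Solving $u_n(\rho_n\theta)=s$ by the implicit function theorem completes the proof. ∎

## 4. The equation for the level sets

In Sections 4–6 we fix a sequence as in the conclusion of Proposition 3.1. We take $n$ large and usually drop the index. Constants $c,C>0$ may depend on the sequence but not on $n$. The symbol $o(1)$ denotes a quantity that tends to zero uniformly as $n\to\infty$.

Write $\mathcal C(a,b)=S\times(a,b)$, $\mathcal C=\mathcal C(0,s_0)$ and $D=(\nabla_\theta,\partial_s)$. Let $\langle\cdot\rangle$ be the mean over $S$. Define

$$\bar\rho(s)=\langle\rho(\cdot,s)\rangle,\qquad z=\rho-\bar\rho,\qquad\varepsilon=\|z\|_{L^1(\mathcal C)},$$

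$$W=\sqrt{1+|\nabla_\theta\rho|^2/\rho^2},\qquad\gamma=-W/\rho_s,\qquad\bar\gamma=-1/\bar\rho',\qquad \gamma_0=-1/\rho_0' .$$

Then $\|z\|_{C^1}=o(1)$. At $x=\rho(\theta,s)\theta$ we have

$$\nabla u=\frac1{\rho_s}\Big(\theta-\frac{\nabla_\theta\rho}{\rho}\Big),\qquad|\nabla u|=\gamma,\qquad dx=\rho^{N-1}|\rho_s|\,d\theta\,ds. \tag{4.1}$$

A *test function* is a function $\zeta\in C^1(\overline{\mathcal C})$ that vanishes near $s=s_0$.

**Lemma 4.1.** *For every test function $\zeta$,*

$$\int_{\mathcal C}\Big[h(\gamma)\zeta_s+\frac{g(\gamma)}{\rho^2W}\nabla_\theta\rho\cdot\nabla_\theta\zeta+\frac{g(\gamma)(N-W^2)}{\rho W}\zeta-f(s)\zeta\Big]=-\int_S\big(h(\gamma)\zeta\big)(\theta,0)\,d\theta. \tag{4.2}$$

*Proof.* In $\{0<u<s_0\}$ the gradient of $u$ is continuous and nonzero. So the equation is locally uniformly elliptic there, with bounded right side. Difference quotients give $u\in W^{2,2}_{\rm loc}$ in this set. The symmetric tensor $T=\mathcal G(\nabla u)\,\mathrm{Id}-\nabla u\otimes A(\nabla u)$ then satisfies $\operatorname{div}T=f(u)\nabla u$.

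Suppose first that $\zeta$ also vanishes near $s=0$. Put $X(x)=\zeta(x/|x|,u(x))\,x/|x|^N$. Then

$$\int\big(T:\nabla X+f(u)\nabla u\cdot X\big)\,dx=0,$$

$$\nabla X=\rho^{1-N}\zeta_s\,\theta\otimes\nabla u+\rho^{-N}\theta\otimes\nabla_\theta\zeta+\rho^{-N}\zeta\,(\mathrm{Id}-N\theta\otimes\theta).$$

Use (4.1) and $T\nabla u=-h(\gamma)\nabla u$. The three terms of $\nabla X$ produce the first three terms of (4.2), in order, and $f(u)\nabla u\cdot X$ produces the fourth. For a general test function, cut off near $s=0$ and use the continuity of $h(\gamma)$. ∎

For $O\in O(N)$, the function $\rho(O\theta,s)$ satisfies (4.2) with the same $f(s)$. Put

$$v(\theta,s)=\rho(\theta,s)-\rho(O\theta,s)=z(\theta,s)-z(O\theta,s).$$

Subtracting the two equations removes $f$. The remaining terms are $C^1$ functions of $(\rho,D\rho)$. By the fundamental theorem of calculus,

$$\int_{\mathcal C}(\mathbf a\,Dv+\mathbf b_1v)\cdot D\zeta+(\mathbf b_2\cdot Dv+b_0v)\zeta=\int_S\phi\,\zeta(\cdot,0),\qquad\|\phi\|_{L^q(S)}\le C\delta_q . \tag{4.3}$$

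Here $\phi(\theta)=h(\gamma(O\theta,0))-h(\gamma(\theta,0))$.

The rotations of the functions $\rho_n$ form a precompact set in $C^1$. So the coefficients in (4.3) are bounded and equicontinuous. They converge uniformly, also with respect to $O$, to the coefficients of

$$\mathcal L_0(v,\zeta)=\int_{\mathcal C}\gamma_0^3g'(\gamma_0)v_s\zeta_s+\frac{g(\gamma_0)}{\rho_0^2}\nabla_\theta v\cdot\nabla_\theta\zeta+(N-1)\Big(\frac{\gamma_0^2g'(\gamma_0)}{\rho_0}v_s-\frac{g(\gamma_0)}{\rho_0^2}v\Big)\zeta .$$

In particular, (4.3) is uniformly elliptic for large $n$. Since $\rho_0'=-1/\gamma_0$,

$$\mathcal L_0(v,\rho_0^{N-1}\zeta)=\int_{\mathcal C}w_1v_s\zeta_s+w_2\big(\nabla_\theta v\cdot\nabla_\theta\zeta-(N-1)v\zeta\big). \tag{4.4}$$

The weights $w_1=\rho_0^{N-1}\gamma_0^3g'(\gamma_0)$ and $w_2=\rho_0^{N-3}g(\gamma_0)$ are positive continuous functions of $s$.

We need the standard local Calderón–Zygmund estimates. Consider an equation of the form (4.3) with bounded coefficients, where $\mathbf a$ is uniformly elliptic and uniformly continuous. For $1<r<\infty$ and $0<a<b<s_0$, every solution $v\in C^1(\overline{\mathcal C})$ satisfies

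$$\|v\|_{W^{1,r}(\mathcal C(a,b))}\le C\|v\|_{L^1(\mathcal C)},\qquad\|v\|_{W^{1,r}(\mathcal C(0,b))}\le C\big(\|v\|_{L^1(\mathcal C)}+\|\phi\|_*\big). \tag{4.5}$$

Here $\|\phi\|_*$ is the norm of the functional $\zeta\mapsto\int_S\phi\,\zeta(\cdot,0)$ on $W^{1,r'}(\mathcal C)$. The constant depends on the coefficients only through their bounds, the ellipticity constant, and the modulus of continuity of $\mathbf a$. These are the local forms of the $W^{1,r}$ estimate for the conormal problem; see [DK]. They follow from it by the usual cutoff, interpolation and iteration argument.

**Lemma 4.2.** *Let $0<a<b<s_0$ and $1<r<\infty$.*

1. $\|z\|_{W^{1,r}(\mathcal C(a,b))}\le C\varepsilon$.
2. $\|z\|_{W^{1,r}(\mathcal C(0,b))}\le C(\varepsilon+\delta_q)$, *if either $q>1$ and $r=\frac{Nq}{N-1}$, or $q=1$ and $r<\frac N{N-1}$.*
3. $\|z\|_{H^1(\mathcal C(0,b))}\le C\big(\varepsilon+\|z(\cdot,0)\|_{H^1(S)}\big)$.

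*Proof.* We have $\|v\|_{L^1}\le2\varepsilon$, and $z$ is the average of $v$ over $O\in O(N)$. So it suffices to prove each bound for $v$.

Parts 1 and 2 follow from (4.5). Indeed, for the exponents in part 2 the trace maps $W^{1,r'}(\mathcal C)$ into $L^{q'}(S)$, so $\|\phi\|_*\le C\delta_q$.

For part 3, fix $b<b'<s_0$. Test (4.3) with $\eta(s)^2(v-v(\cdot,0))$, where $\eta=1$ on $[0,b]$ and $\eta=0$ beyond $b'$. This gives

$$\|Dv\|_{L^2(\mathcal C(0,b))}\le C\big(\|v\|_{L^2(\mathcal C(0,b'))}+\|v(\cdot,0)\|_{H^1(S)}\big).$$

On $\mathcal C(b,b')$ use the first estimate in (4.5). On $\mathcal C(0,b)$ absorb the $L^2$ norm by Ehrling's inequality,

$$\|v\|_{L^2}\le\lambda\|Dv\|_{L^2}+C_\lambda\|v\|_{L^1}\qquad(\lambda>0). \tag{4.6}$$

This proves part 3. ∎

## 5. The linear estimate

Fix a nondecreasing $\chi\in C^1([0,\infty))$ with $\chi=0$ on $[0,s_0/4]$ and $\chi=1$ on $[s_0/2,\infty)$. Put $\mathcal C_*=\mathcal C(s_0/4,s_0/2)$. Let $J_e$ be the right side of (2.2); thus $J_e\ge0$. By (2.1) with $\psi=\chi'h(\bar\gamma)$, and by (4.1),

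$$J_e=-\int_{\mathcal C_*}\chi'(s)\,\big(h(\gamma)-h(\bar\gamma)\big)\,m_e\,\rho^{N-1}\Big(\theta-\frac{\nabla_\theta\rho}{\rho}\Big)\cdot e\ d\theta\,ds. \tag{5.1}$$

**Lemma 5.1.** *Uniformly in $e\in S$, we have $\|m_e\|_{L^{2N}(\mathcal C_*)}\le C\varepsilon$ and $J_e\le C\varepsilon^2$.*

*Proof.* Let $x=\rho(\theta,s)\theta$ and $x^e=\rho(\vartheta,s)\vartheta$. Since $x-x^e$ is parallel to $e$,

$$2m_e(x)\,(x-x^e)\cdot e=|x|^2-|x^e|^2=\big(\rho(\theta,s)+\rho(\vartheta,s)\big)\big(z(\theta,s)-z(\vartheta,s)\big). \tag{5.2}$$

Also $|x-x^e|\ge c|\theta-\vartheta|$. Morrey's inequality on $S$, with exponent $N>\dim S$, gives

$$|m_e(x)|\le C\frac{|z(\theta,s)-z(\vartheta,s)|}{|\theta-\vartheta|}\le C\Big[\mathcal M\big(|\nabla_\theta z(\cdot,s)|^N\big)(\theta)\Big]^{1/N}.$$

Here $\mathcal M$ is the Hardy–Littlewood maximal operator on $S$. Its boundedness on $L^2$ and Lemma 4.2(1) give the first estimate. The second follows from (5.1), because $|h(\gamma)-h(\bar\gamma)|\le C|Dz|$. ∎

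The next lemma controls $z$ up to the inner edge $s=s_0$, which the local estimates do not reach.

**Lemma 5.2.** $\|z\|_{H^1(\mathcal C(s_0/2,s_0))}\le C\varepsilon$.

*Proof.* Let $\mathcal P=\{(\theta,\vartheta)\in S\times S:\theta\cdot\vartheta<1/2\}$. For $s\in(s_0/2,s_0)$ and $(\theta,\vartheta)\in\mathcal P$, put

$$x=\rho(\theta,s)\theta,\quad y=\rho(\vartheta,s)\vartheta,\quad e=\frac{y-x}{|y-x|},\quad\Delta(\theta,\vartheta,s)=|\nabla u(x)-\sigma_e\nabla u(y)| .$$

On a round sphere, such a segment meets the sphere at an angle of at least $\pi/6$. Since $\rho\to\rho_0$ in $C^1$, for large $n$ each of these segments is uniformly transversal to $\{u=s\}$ at both ends, and its interior lies in $\{u>s\}$. Hence $y=x^e$.

In particular, for fixed $(\theta,s)$ the map $\vartheta\mapsto e$ is injective. By transversality its Jacobian is bounded below. Integrate (2.2) over $e\in S$ and change variables from $e$ to $\vartheta$. Using $\mathcal B_e\ge c\Delta^2$ and Lemma 5.1, we get

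$$\int_{s_0/2}^{s_0}\|\Delta(\cdot,\cdot,s)\|^2_{L^2(\mathcal P)}\,ds\le C\int_SJ_e\,de\le C\varepsilon^2. \tag{5.3}$$

We now fix $s$, omit it from the notation, and bound $Dz$ in terms of $\Delta$.

*The angular derivative.* Let $\nu=(\theta-\nabla_\theta z/\rho)/W=-\nabla u/|\nabla u|$. Then $|\nu(\theta)-\sigma_e\nu(\vartheta)|\le C\Delta$, and

$$\bar\rho\,\nu(\theta)=x-\nabla_\theta z(\theta)+O(|z(\theta)|)+o(1)|\nabla_\theta z(\theta)| .$$

The same expansion holds at $\vartheta$, with $y$ in place of $x$. Furthermore,

$$|x-\sigma_ey|=\frac{\big||x|^2-|y|^2\big|}{|x-y|}\le C\big(|z(\theta)|+|z(\vartheta)|\big).$$

Let $\sigma_{\theta\vartheta}$ be the reflection that exchanges $\theta$ and $\vartheta$. It is smooth on $\overline{\mathcal P}$, and $\sigma_e=\sigma_{\theta\vartheta}+o(1)$. Combining these facts gives

$$|\nabla_\theta z(\theta)-\sigma_{\theta\vartheta}\nabla_\theta z(\vartheta)|\le C\big(\Delta+|z(\theta)|+|z(\vartheta)|\big)+o(1)\big(|\nabla_\theta z(\theta)|+|\nabla_\theta z(\vartheta)|\big). \tag{5.4}$$

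Choose a smooth $k\ge0$ with support in $(-1/2,1/2)$ and $\int_Sk(\theta\cdot\vartheta)\,d\vartheta=1$. Integration by parts in $\vartheta$ gives

$$\Big|\int_Sk(\theta\cdot\vartheta)\,\sigma_{\theta\vartheta}\nabla_\theta z(\vartheta)\,d\vartheta\Big|\le C\|z\|_{L^1(S)} .$$

Average (5.4) against $k$, take the $L^2$ norm in $\theta$, and absorb the $o(1)$ terms. The result is

$$\|\nabla_\theta z\|_{L^2(S)}\le C\big(\|\Delta\|_{L^2(\mathcal P)}+\|z\|_{L^2(S)}\big). \tag{5.5}$$

*The derivative in $s$.* We have $\rho_s=-W/\gamma$ and $|\gamma(\theta)-\gamma(\vartheta)|\le\Delta$. So on $\mathcal P$,

$$|z_s(\theta)-z_s(\vartheta)|\le C\big(\Delta+|\nabla_\theta z(\theta)|+|\nabla_\theta z(\vartheta)|\big).$$

Each cap $\{\vartheta:\theta\cdot\vartheta\ge1/2\}$ covers less than half of $S$. Hence, for any $\theta_1,\theta_2\in S$, the set of $\vartheta$ with $(\theta_1,\vartheta),(\theta_2,\vartheta)\in\mathcal P$ has measure at least $c$. Average the triangle inequality over this set and use $\langle z_s\rangle=0$. This gives

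$$\|z_s\|_{L^2(S)}\le C\big(\|\Delta\|_{L^2(\mathcal P)}+\|\nabla_\theta z\|_{L^2(S)}\big). \tag{5.6}$$

By (5.3), (5.5) and (5.6), we have $\|Dz\|_{L^2}\le C\varepsilon+C\|z\|_{L^2}$ on $\mathcal C(s_0/2,s_0)$. Inequality (4.6) completes the proof. ∎

**Proposition 5.3.** *For large $n$, we have $\varepsilon\le C\delta_1$ and $\varepsilon\le C\|z(\cdot,0)\|_{H^1(S)}$.*

*Proof.* Suppose one of these fails. Then along a subsequence $\varepsilon>0$, and one of the following holds:

$$\text{(N)}\quad\delta_1/\varepsilon\to0,\qquad\qquad\text{(D)}\quad\|z(\cdot,0)\|_{H^1(S)}/\varepsilon\to0 .$$

**Step 1: a nonzero limit.** Fix $1<r<N/(N-1)$. In both cases, Lemmas 4.2 and 5.2 show that $Z_n=z/\varepsilon$ is bounded in $W^{1,r}(\mathcal C)$ and in $W^{1,2N}(\mathcal C_*)$. Pass to a subsequence that converges weakly in both spaces to some $Z$. The convergence is strong in $L^1(\mathcal C)$ and uniform on $\mathcal C_*$, and the traces at $s=0$ converge in $L^1(S)$. Thus

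$$\|Z\|_{L^1(\mathcal C)}=1,\qquad\langle Z(\cdot,s)\rangle=0 .$$

The condition $x_\Omega=0$ reads $\int_S\rho(\theta,0)^{N+1}\theta\,d\theta=0$. Since $\rho^{N+1}-\bar\rho^{N+1}=\big((N+1)\rho_0^N+o(1)\big)z$, we obtain

$$\int_SZ(\theta,0)\,\theta\,d\theta=0. \tag{5.7}$$

**Step 2: the limit equation.** Divide (4.3) by $\varepsilon$, let $n\to\infty$, and average over $O$. This gives $\mathcal L_0(Z,\zeta)=0$. In case (N) it holds for all test functions. In case (D) it holds for those that vanish at $s=0$, and in addition $Z(\cdot,0)=0$.

Let $Y$ be a spherical harmonic of degree $j\ge1$, and put $Z_Y(s)=\int_SZ(\theta,s)Y(\theta)\,d\theta$. By (4.4),

$$(w_1Z_Y')'=\lambda_jw_2Z_Y,\qquad\lambda_j=(j-1)(j+N-1)\ge0 .$$

So $Z_Y\in C^1([0,s_0])$. We have $Z_Y'(0)=0$ in case (N) and $Z_Y(0)=0$ in case (D). In both cases

$$F_Y(s):=w_1Z_YZ_Y'(s)=\int_0^s\big(w_1(Z_Y')^2+\lambda_jw_2Z_Y^2\big)\ge0 .$$

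If $F_Y(s)=0$ for some $s>0$, then $Z_Y=0$ on $[0,s]$; for $j=1$ this uses (5.7). By uniqueness for the linear ODE,

$$\text{either }Z_Y\equiv0,\quad\text{or }F_Y>0\text{ on }(0,s_0]. \tag{5.8}$$

**Step 3: the chord inequality gives the opposite sign.** Fix $e\in S$ and put

$$Z^{\rm odd}(\theta,s)=\tfrac12\big(Z(\theta,s)-Z(\sigma_e\theta,s)\big).$$

Let $(\theta,s)\in\mathcal C_*$ with $\theta\cdot e\ne0$. The chord from $\rho(\theta,s)\theta$ ends at a point that converges to $\rho_0(s)\sigma_e\theta$. By (5.2) and the uniform convergence of $Z_n$,

$$\frac{m_e}\varepsilon\to\frac{Z^{\rm odd}}{\theta\cdot e}\qquad\text{a.e. in }\mathcal C_* .$$

By the $L^{2N}$ bound of Lemma 5.1, this convergence is strong in $L^2(\mathcal C_*)$. On the other hand,

$$\frac{h(\gamma)-h(\bar\gamma)}\varepsilon=\gamma_0^3g'(\gamma_0)\,\partial_sZ_n+o(1)|DZ_n|\ \rightharpoonup\ \gamma_0^3g'(\gamma_0)Z_s\qquad\text{in }L^2(\mathcal C_*).$$

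We may therefore pass to the limit in (5.1):

$$0\le\lim\frac{J_e}{\varepsilon^2}=-\int_{\mathcal C_*}\chi'w_1Z_sZ^{\rm odd}=-\sum_Y\int\chi'F_Y\,ds .$$

The sum runs over an orthonormal basis of spherical harmonics for the functions that are odd under $\sigma_e$. These all have degree at least $1$. By (5.8) every such $Z_Y$ vanishes, so $Z^{\rm odd}=0$.

This holds for every $e$, so $Z$ does not depend on $\theta$. Its spherical means vanish, so $Z=0$. This contradicts $\|Z\|_{L^1}=1$. ∎

## 6. The two-sided $H^1$ estimate

We write $a\asymp b$ if $ca\le b\le Ca$. The proof of the next lemma is a nonlinear version of Rellich's identity.

**Lemma 6.1.** *If $g\in C^2((0,\infty))$ and $|f_n(u_n)|\le K$, then $\|z(\cdot,0)\|_{H^1(S)}\asymp\delta_2$.*

*Proof.* Let $E(s)=\langle z^2+|Dz|^2\rangle$ and $\eta=\|z\|_{H^1(\mathcal C(0,s_0/2))}$. The areas of $\partial\Omega_n$ are bounded, so $\delta_1\le C\delta_2$. By Lemma 4.2 and Proposition 5.3,

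$$\eta\le C\min\big\{\delta_2,\ \|z(\cdot,0)\|_{H^1(S)}\big\}. \tag{6.1}$$

We have $\langle z\rangle=\langle z_s\rangle=0$ and $W-1\asymp|\nabla_\theta z|^2$. So for every $C^2$ function $\Phi$, Taylor's formula gives

$$\langle\Phi(\rho,\rho_s,W)\rangle=\Phi(\bar\rho,\bar\rho',1)+O(E). \tag{6.2}$$

Put $H=h(\gamma)$, $\bar H=\langle H\rangle$, $\gamma_*=h^{-1}(\bar H)$ and $\Theta=g\circ h^{-1}$. Then $\Theta'=1/h^{-1}$, so $\Theta''<0$. Define

$$Q(s)=\langle\rho^{N-1}Wg(\gamma)\rangle-\bar\rho^{N-1}g(\gamma_*).$$

By (6.2), $\gamma_*=\bar\gamma+O(E)$ and $Q=O(E)$. We show that also $Q'=O(E)$.

Testing (1.1) with functions of $u$ gives

$$\langle\rho^{N-1}Wg(\gamma)\rangle'=f(s)\langle\rho^{N-1}\rho_s\rangle=f(s)\,\bar\rho^{N-1}\bar\rho'+O(E).$$

Testing (4.2) with functions of $s$ gives

$$\bar H'=(N-1)g(\gamma_*)/\bar\rho-f(s)+O(E).$$

Now $\frac{d}{ds}g(\gamma_*)=\bar H'/\gamma_*$ and $1/\gamma_*=-\bar\rho'+O(E)$. Therefore

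$$\big(\bar\rho^{N-1}g(\gamma_*)\big)'=f(s)\,\bar\rho^{N-1}\bar\rho'+O(E).$$

So $Q$ is Lipschitz and $|Q|+|Q'|\le CE$ a.e. Integrating over $(0,s_0/2)$ gives $|Q(0)|\le C\eta^2$.

At $s=0$ put $X=\|\nabla_\theta z\|_{L^2(S)}$ and $V=\|H-\bar H\|_{L^2(S)}$. Since $h$ is bi-Lipschitz on $[\kappa,M]$, we have $V\asymp\delta_2$. The trace theorem gives $\|z(\cdot,0)\|_{L^2(S)}\le C\eta$. Decompose

$$Q(0)=\langle\rho^{N-1}(W-1)g(\gamma)\rangle-\bar\rho^{N-1}\big(\Theta(\bar H)-\langle\Theta(H)\rangle\big)+\big\langle(\rho^{N-1}-\bar\rho^{N-1})\Theta(H)\big\rangle .$$

The first term is comparable to $X^2$. Since $\Theta''<0$, the subtracted term is comparable to $V^2$. The last term is $O(\eta^2+\eta V)$. Hence

$$X\le C(V+\eta),\qquad V\le C(X+\eta).$$

Together with (6.1), these two inequalities prove the lemma. ∎

## 7. Proofs of the main results, and sharpness

**A perimeter bound.** Cover $\partial\Omega$ by balls $B_{\ell_0/2}(y_i)$ with $y_i\in\partial\Omega$. Their number can be bounded in terms of the data. Let $\nu_i$ be the inner unit normal at $y_i$. By (H3), the inner unit normal $\nabla u/|\nabla u|$ has scalar product at least $\kappa/(2M)$ with $\nu_i$ on $\partial\Omega\cap B_{\ell_0}(y_i)$. Apply the divergence theorem to $\nu_i$ times a cutoff function, and sum over $i$. This gives

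$$\mathcal H^{N-1}(\partial\Omega)\le C,\qquad\text{and hence}\qquad\delta_{q_1}\le C\delta_{q_2}\quad(q_1\le q_2), \tag{7.1}$$

with $C$ depending only on the data.

*Proof of Theorem 1.2.* Suppose that one of the assertions fails. Then for each $n$ there is an admissible triple with $\delta_1\le1/n$ for which it fails with $C=n$. In the case of (1.6), the triples also satisfy $|f_n(u_n)|\le K$. Translate so that $x_{\Omega_n}=0$, and pass to the subsequence of Proposition 3.1.

The graph representation then holds with $\varphi=\rho(\cdot,0)-R_\Omega$, and $z(\cdot,0)=\varphi-\langle\varphi\rangle$. Since $R_\Omega^N=\langle\rho(\cdot,0)^N\rangle$,

$$|\langle\varphi\rangle|=|\bar\rho(0)-R_\Omega|\le C\|z(\cdot,0)\|_{L^1(S)} .$$

So each norm of $\varphi$ in the theorem is comparable to the same norm of $z(\cdot,0)$.

By Lemma 4.2(2), Proposition 5.3 and (7.1),

$$\|z\|_{W^{1,r}(\mathcal C(0,s_0/2))}\le C\delta_q$$

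for the pairs $(q,r)$ of Lemma 4.2(2), including $q=1$. The trace theorem gives (1.5), and Lemma 6.1 gives (1.6). The constants do not depend on $n$, which is a contradiction. ∎

*Proof of Theorem 1.1.* Suppose first that $\delta_1\le\delta_*$. Then $|\Omega\triangle B_\Omega|\le C\|\varphi\|_{L^1(S)}$, and (1.5) gives (1.2).

By Proposition 3.1 we may decrease $\delta_*$ so that the area element of the graph is bounded in terms of the data. Since $r\ge q$, (1.5) then gives (1.3) for finite $q$.

If $N-1<q<\infty$, then $r>N$, so $W^{1-1/r,r}(S)$ embeds in $C(S)$. Hence $r_e-r_i\le2\|\varphi\|_\infty\le C\delta_q$. The cases $q=\infty$ of (1.3) and (1.4) follow from this and (7.1).

Now suppose $\delta_1>\delta_*$. By (7.1), the left sides of (1.2)–(1.4) are bounded above, and every $\delta_q$ is bounded below. So the estimates hold after increasing $C$. ∎

*Proof of Corollary 1.3.* Comparison with a radial solution bounds $\|u\|_\infty$. Lieberman's boundary regularity theorem [L] then gives $\|u\|_{C^{1,\beta}(\overline\Omega)}\le C$, where $\beta>0$ and $C$ depend only on the stated quantities.

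If $|\nabla u|\ge\mathbf c/2$ on $\partial\Omega$, apply Theorem 1.1. Otherwise $\big||\nabla u|-\mathbf c\big|\ge\mathbf c/4$ on a piece of $\partial\Omega$ whose area is bounded below. The deviation is then bounded below, and the estimates are immediate. ∎

**The exponent $1$ is optimal.** Let $1<p<\infty$, and let $t>0$ be small. Let $u$ solve $-\Delta_pu=1$ with zero boundary values in the ellipsoid

$$\Omega_t=\{(1+t)^{-2}x_1^2+x_2^2+\dots+x_N^2<1\}.$$

At each boundary point, $\Omega_t$ contains a tangent ball of radius $1-Ct$ and is contained in a tangent ball of radius $1+Ct$. On a ball of radius $R$, the solution has $|\nabla u|^{p-1}=R/N$ on the boundary. The comparison principle therefore gives

$$\frac{1-Ct}N\le|\nabla u|^{p-1}\le\frac{1+Ct}N\qquad\text{on }\partial\Omega_t .$$

Thus $\delta_q\le Ct$ for all $q\in[1,\infty]$. By [L], these triples are admissible with fixed data, and the left sides of (1.2)–(1.4) are at least $ct$. So none of these estimates holds with a right side that is $o(\delta_\infty)$, even for smooth convex domains and $f\equiv1$.
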